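\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,slashed}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}

\title{A Support Argument for the Source Operator\\
on Tensor Products of Spinorial Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi_\lambda$ and $\pi'_\mu$ be the principal series of $\Spin_0(1,n+1)$
induced from a Clifford module and from its dual. The source operator from
$\pi_\lambda\otimes\pi'_\mu$ to $\pi_{\lambda+1}\otimes\pi'_{\mu+1}$ is the
multiplication by $|x-y|^2$ placed between two pairs of Knapp--Stein operators.
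Clerc and Koufany proved that it is a covariant differential operator. We give a
short proof, with no Fourier transform and no spinor calculation: one evaluates
at the point at infinity and applies translations and dilations. The proof is
valid for any two finite-dimensional representations of $\Spin(n)$. In the
spinorial case we also recover the explicit operator and its covariance for all
$\lambda,\mu\in\C$.
\end{abstract}

\section{Introduction}

One stage of Kobayashi's program on branching problems~\cite{k} asks for the
construction of \emph{symmetry breaking differential operators} (SBDO). For
tensor products of principal series of the conformal group, the \emph{source
operator method}~\cite{over,c19} obtains them by iterating one operator, which
is a composition of integral operators and of a multiplication. Its covariance
is evident, and the problem is to show that it is differential. This was done
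for densities in~\cite{bc}, for differential forms in~\cite{bck}, and for
spinors by Clerc and Koufany~\cite[Theorem~4.2]{ck}. In each case the operator
is computed by Fourier analysis on $\R^n$. The spinorial proof uses identities
for Clifford--Riesz distributions, a symbolic calculus for singular symbols, and
a cancellation lemma to restore the covariance.

The present proof (Sections~\ref{Sloc} and~\ref{Sproof}) does not compute the
operator. Separating the variables in $|x-y|^2$ reduces the question to a single
sphere. There, evaluation at infinity yields a distribution on $\R^n$ which is
translation invariant but does not scale as the Lebesgue measure does. It is
therefore zero, and this is the required locality. Besides the existence of the
Knapp--Stein operators, which is needed to state the theorem, only two textbook
facts on distributions are used. As the inducing representations play no role,
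the argument also answers, for ${\Spin}_0(1,n+1)$, the question on general
vector-valued representations raised in~\cite[Section~1]{over}
(Theorem~\ref{general}).

The ingredients have a history. Discarding an open cell by invariance and
homogeneity is Bruhat's method~\cite{b}; see~\cite{ks} for its use in symmetry
breaking. Intertwining operators are combined with finite-dimensional
representations in~\cite{vw,fo}. Our one-variable operators $D_\lambda(p)$ are
analogues of the Thomas $D$-operator~\cite{beg}, and for $p=x_n$ they were
computed by Fourier transform in~\cite{c17} (densities) and~\cite{fos}
(spinors). Closest in spirit are the \emph{weight-shifting operators} of
conformal field theory~\cite{kks}. In that literature, two-point operators are
formed by contracting one-point operators, and the shadow (i.e., Knapp--Stein)
transform is known to exchange weight-shifting operators for generic
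weights~\cite{krs}. What is added here is the direct support argument.

The rest of the article is a complement to the main theorem. Once the operator
is known to be differential, its expression can be found on convenient test
functions (Section~\ref{Sexpl}). The SBDO of~\cite{ck} follow, and for $n=1$ the
first of them is a Rankin--Cohen bracket.

\section{The conformal spin group and its principal series}

This section fixes the notation, with the conventions of~\cite{ck}. Its content
is standard.

\subsection{The group and the sphere}

Let $\R^{1,n+1}$ have basis $e_0,\dots,e_{n+1}$ and bilinear form
$Q(v,v')=v_0v'_0-\sum_{j\geq1}v_jv'_j$. Identify $\R^n$ with the span of
$e_1,\dots,e_n$ and put $e_\pm=e_0\pm e_{n+1}$. The group $G=\Spin_0(1,n+1)$
lies in the Clifford algebra defined by $vv'+v'v=2Q(v,v')$, and acts
isometrically on $\R^{1,n+1}$ by $g\cdot v=gvg^{-1}$. It contains
$K=\Spin(n+1)$, $M=\Spin(n)$, the element $w=e_1e_{n+1}\in K$, and the subgroups
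$A$, $N$, $\overline N$ formed respectively by the elements
\[
a_t=\exp(te_0e_{n+1}),\qquad n_x=1+\tfrac12xe_-,\qquad
\bar n_x=1+\tfrac12xe_+\qquad(t\in\R,\ x\in\R^n).
\]
One has
\begin{equation}\label{rel}
\bar n_x\bar n_y=\bar n_{x+y},\qquad a_{-t}\bar n_xa_t=\bar n_{e^{2t}x},\qquad
a_{-t}w=wa_t,\qquad w^{-1}\overline Nw=N.
\end{equation}
The group $MN$ fixes $e_-$, whereas
\begin{equation}\label{cone}
a_t\cdot e_-=e^{2t}e_-,\qquad \bar n_x\cdot e_-=e_-+2x+|x|^2e_+ .
\end{equation}
Let $P=MAN$. Then $G/P$ is the sphere $S^n$, and the chart $x\mapsto\bar n_xP$
identifies $\R^n$ with the complement of the single point $\infty=wP$.

\subsection{Induced representations and Knapp--Stein operators}

For a finite-dimensional representation $(\sigma,V)$ of $M$ and $\lambda\in\C$,
let
\[
\cH_{\sigma,\lambda}=\big\{f\in C^\infty(G,V):\
f(gma_tn_x)=e^{-2t\lambda}\sigma(m)^{-1}f(g)\big\}.
\]
This is the space of smooth sections of a vector bundle over $S^n$, and $G$ acts
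on it by $(g\cdot f)(h)=f(g^{-1}h)$. We write $f(x)$ for $f(\bar n_x)$. The
sections vanishing near $\infty$ are thus identified with $C_c^\infty(\R^n,V)$.
By~\eqref{rel}, with $r=e^{2t}$,
\begin{align}
(\bar n_y\cdot f)(x)&=f(x-y), & (a_t\cdot f)(x)&=r^{\lambda}f(rx),\label{fin}\\
(\bar n_y\cdot f)(w)&=f(w), & (a_t\cdot f)(w)&=r^{-\lambda}f(w).\label{inf}
\end{align}

Restriction to $K$ identifies $\cH_{\sigma,\lambda}$ with a Fr\'echet space
independent of $\lambda$ (the \emph{compact picture}), and meromorphy in
$\lambda$ refers to this identification. Let $(w\sigma)(m)=\sigma(w^{-1}mw)$.
By the theorem of Knapp and Stein~\cite{kst} (see also~\cite{vw}), the integral
\[
J_{\sigma,\lambda}f(g)=\int_{\R^n}f(gw\bar n_y)\,dy
\]
converges for $\Re\lambda>n/2$ and extends to a meromorphic family, for
$\lambda\in\C$, of continuous intertwining operators
$\cH_{\sigma,\lambda}\to\cH_{w\sigma,n-\lambda}$.

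\subsection{The case of a Clifford module}

Let $(\mathbb S,\rho)$ be a finite-dimensional complex Clifford module for
$\R^n$, so that $\rho(x)^2=-|x|^2$. Its dual $\mathbb S'$ is a Clifford module
for $\rho'(x)s'=-s'\circ\rho(x)$. Put $\cH_\lambda=\cH_{\rho,\lambda}$ and
$\cH'_\mu=\cH_{\rho',\mu}$, and call $\pi_\lambda$, $\pi'_\mu$ the
representations of $G$ on these spaces. Since $w^{-1}mw=e_1me_1^{-1}$ for
$m\in M$, the map $\rho(-e_1)$ intertwines $w\rho$ with $\rho$. The spinorial
Knapp--Stein operators are
\[
I_\lambda=\rho(-e_1)J_{\rho,\lambda}\colon\ \cH_\lambda\to\cH_{n-\lambda},\qquad
I'_\mu=\rho'(-e_1)J_{\rho',\mu}\colon\ \cH'_\mu\to\cH'_{n-\mu}.
\]
Tensor products are completed: $\cH_\lambda\otimes\cH'_\mu$ is the space of
smooth sections of the exterior product bundle over $S^n\times S^n$, with the
diagonal action of $G$.

\section{The source operator}

\subsection{Statement of the main theorem}

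For $v\in\R^{1,n+1}$ and $g,h\in G$, let
\[
p_v(g)=\tfrac12Q(v,g\cdot e_-),\qquad q(g,h)=\tfrac12Q(g\cdot e_-,h\cdot e_-).
\]
By~\eqref{cone}, $p_v$ belongs to $\cH_{\mathbf 1,-1}$, where $\mathbf 1$ is the
trivial representation of $M$. As $g\cdot p_v=p_{g\cdot v}$, the complex span
$\cV$ of the $p_v$ is stable under $G$. In the chart $\R^n$, it has the basis
\[
p_{e_+}=1,\qquad -p_{e_j}=x_j\quad(1\leq j\leq n),\qquad p_{e_-}=|x|^2 .
\]
The function $q$ is $G$-invariant and lies in $\cV\otimes\cV$. Indeed,
by~\eqref{cone},
\begin{equation}\label{q}
q(x,y)=|x-y|^2=|x|^2\cdot1-2\sum_{j=1}^nx_j\cdot y_j+1\cdot|y|^2 .
\end{equation}
Multiplication by $q$ is therefore an intertwining operator $\cM$ which lowers
both parameters by~$1$. The \emph{source operator} $E_{\lambda,\mu}$
of~\cite{ck} is the composition
\[
\begin{CD}
\cH_\lambda\otimes\cH'_\mu @>{E_{\lambda,\mu}}>> \cH_{\lambda+1}\otimes\cH'_{\mu+1}\\
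@V{I_\lambda\otimes I'_\mu}VV @AA{I_{n-\lambda-1}\otimes I'_{n-\mu-1}}A\\
\cH_{n-\lambda}\otimes\cH'_{n-\mu} @>{\cM}>> \cH_{n-\lambda-1}\otimes\cH'_{n-\mu-1}.
\end{CD}
\]
It is defined when none of the four Knapp--Stein operators has a pole. The poles
will be removed by a scalar normalization in Theorem~\ref{explicit}.

\begin{theor}[{\cite[Theorem~4.2]{ck}}]\label{main}
Whenever it is defined, $E_{\lambda,\mu}$ is a differential operator on
$S^n\times S^n$, and
\[
E_{\lambda,\mu}\circ\big(\pi_\lambda(g)\otimes\pi'_\mu(g)\big)
=\big(\pi_{\lambda+1}(g)\otimes\pi'_{\mu+1}(g)\big)\circ E_{\lambda,\mu}
\qquad(g\in G).
\]
\end{theor}

\subsection{A criterion for locality}\label{Sloc}

We use two facts from~\cite[Sections~2.3 and~3.1]{h}. A translation invariant
distribution on $\R^n$ is a constant multiple of the Lebesgue measure. A
distribution supported at a point is a finite linear combination of derivatives
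of the Dirac mass at that point.

\begin{prop}\label{loc}
Let $(\sigma,V)$ be a finite-dimensional representation of $M$. Let
$D_\lambda(p)\colon\cH_{\sigma,\lambda}\to\cH_{\sigma,\lambda+1}$ be continuous
linear operators, depending linearly on $p\in\cV$ and meromorphically on
$\lambda\in\C$, such that
\begin{equation}\label{cov}
g\cdot\big(D_\lambda(p)f\big)=D_\lambda(g\cdot p)(g\cdot f)\qquad(g\in G).
\end{equation}
If $\lambda$ is not a pole of the family, then each $D_\lambda(p)$ is a
differential operator on $S^n$.
\end{prop}

\begin{proof}
Consider the distribution $u_p(f)=\big(D_\lambda(p)f\big)(w)$ on $S^n$. We claim
that it vanishes on $\R^n$.

Suppose first that $2\lambda\notin\{n,n-1,n-2\}$. We may take $p$ homogeneous of
degree $d\in\{0,1,2\}$, and we argue by induction on $d$. Evaluate~\eqref{cov}
at $w$, for $g=\bar n_y$ and for $g=a_t$. By~\eqref{fin} and~\eqref{inf}, and
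since $a_t\cdot p=r^{d-1}p$, we obtain, for $f\in C_c^\infty(\R^n,V)$,
\[
u_{p(\cdot-y)}\big(f(\cdot-y)\big)=u_p(f),\qquad
u_p\big(f(r\,\cdot)\big)=r^{-2\lambda-d}\,u_p(f).
\]
The element $p(\cdot-y)-p$ of $\cV$ has degree less than $d$, and is zero if
$d=0$. By the induction hypothesis, the first relation says that $u_p$ is
translation invariant on $\R^n$. Hence $u_p(f)=C\int f(x)\,dx$ for some
$C\in\End(V)$. The second relation becomes $r^{-n}C=r^{-2\lambda-d}C$ for all
$r>0$, so that $C=0$. For the three excluded values of $\lambda$, fix in the
compact picture a section $f$ vanishing near $\infty$. Then $u_p(f)$ is
meromorphic in $\lambda$ and generically zero, hence identically zero. This
proves the claim.

Thus $u_p$ is supported at $\infty$. As $\cV$ is finite-dimensional, there are
finitely many linear maps $C_\gamma\colon\cV\to\End(V)$ such that
\[
u_p(f)=\sum_\gamma C_\gamma(p)\,\partial_z^\gamma f(w\bar n_z)\big|_{z=0}
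\qquad(f\in\cH_{\sigma,\lambda}).
\]
Let $h\in G$ and $x\in\R^n$. Evaluating~\eqref{cov} at $w$ for
$g=w\bar n_{-x}h^{-1}$ gives
\[
\big(D_\lambda(p)f\big)(h\bar n_x)=u_{g\cdot p}(g\cdot f)
=\sum_\gamma C_\gamma\big(w\bar n_{-x}h^{-1}\cdot p\big)\,
\partial_x^\gamma f(h\bar n_x).
\]
So $D_\lambda(p)$ is a differential operator with smooth coefficients in every
chart $x\mapsto h\bar n_xP$, and these charts cover $S^n$.
\end{proof}

\subsection{Proof of the main theorem}\label{Sproof}

The operator $E_{\lambda,\mu}$ is intertwining because its three factors are.
For $p\in\cV$, put
\begin{equation}\label{D}
D_\lambda(p)f=I_{n-\lambda-1}\big(p\,I_\lambda f\big),\qquad
D'_\mu(p)f'=I'_{n-\mu-1}\big(p\,I'_\mu f'\big).
\end{equation}
Both families satisfy~\eqref{cov}, since the action of $G$ commutes with the
Knapp--Stein operators and preserves pointwise products. By
Proposition~\ref{loc}, they consist of differential operators. By~\eqref{q},
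\begin{equation}\label{split}
E_{\lambda,\mu}=D_\lambda\big(|x|^2\big)\otimes D'_\mu(1)
-2\sum_{j=1}^nD_\lambda(x_j)\otimes D'_\mu(y_j)
+D_\lambda(1)\otimes D'_\mu\big(|y|^2\big),
\end{equation}
first on decomposable tensors, then everywhere by continuity. The right-hand
side is a differential operator on $S^n\times S^n$. \qed

\subsection{Other inducing representations}

\begin{theor}\label{general}
Let $\sigma$, $\sigma'$ be any finite-dimensional representations of $M$. Away
from the poles of its factors,
\[
\big(J_{w\sigma,n-\lambda-1}\otimes J_{w\sigma',n-\mu-1}\big)\circ\cM\circ
\big(J_{\sigma,\lambda}\otimes J_{\sigma',\mu}\big)
\]
is an intertwining differential operator from
$\cH_{\sigma,\lambda}\otimes\cH_{\sigma',\mu}$ to
$\cH_{\sigma,\lambda+1}\otimes\cH_{\sigma',\mu+1}$.
\end{theor}

\begin{proof}
As $w^2=-1$ is central, $w(w\sigma)=\sigma$. Proposition~\ref{loc} therefore
applies to $f\mapsto J_{w\sigma,n-\lambda-1}(p\,J_{\sigma,\lambda}f)$ and to its
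analogue for $\sigma'$, and~\eqref{split} holds for these families.
\end{proof}

\subsection{The expression in the non-compact picture}\label{Sexpl}

We return to spinors. Let $\slashed D=\sum_j\rho(e_j)\partial_{x_j}$ and
$\slashed D'=\sum_j\rho'(e_j)\partial_{y_j}$ be the Dirac operators, and put
\[
\alpha=2\lambda-n+1,\quad \beta=2\mu-n+1,\qquad
L_j=\alpha\,\partial_{x_j}-\rho(e_j)\slashed D,\quad
L'_j=\beta\,\partial_{y_j}-\rho'(e_j)\slashed D'.
\]

We now need the usual convolution form of $I_\lambda$ (see~\cite{co,ck}). For
$y\neq0$, multiplying out in the Clifford algebra gives
\[
w\bar n_y=\bar n_z\,\frac{e_1y}{|y|}\,a_{\ln|y|}\,n_{y/|y|^2},
\qquad z=\frac{e_1ye_1}{|y|^2}.
\]
This shows that a Schwartz function $f$ extends by zero at $\infty$ to an
element of $\cH_\lambda$, which depends holomorphically on $\lambda$. Taking
$-z$ as the variable of integration in $J_{\rho,\lambda}$, one also finds
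\[
I_\lambda f=k_\lambda*f,\qquad k_\lambda(x)=|x|^{2\lambda-2n-1}\rho(x),
\]
first for $\Re\lambda>n/2$ and then by meromorphic continuation. For
$\widehat f(\xi)=\int e^{-i\langle x,\xi\rangle}f(x)\,dx$, the Fourier transform
of $|x|^s$ is
$2^{s+n}\pi^{n/2}\Gamma(\frac{s+n}2)\Gamma(-\frac s2)^{-1}|\xi|^{-s-n}$,
see~\cite{gs}. Applying $i\sum_j\rho(e_j)\partial_{\xi_j}$, we get
\begin{equation}\label{four}
\widehat{k_\lambda}(\xi)=\kappa(\lambda)\,|\xi|^{-\alpha}\rho(\xi),\qquad
\kappa(\lambda)=-i\,2^{2\lambda-n}\pi^{n/2}\,
\frac{\Gamma\big(\lambda-\frac{n-1}2\big)}{\Gamma\big(n-\lambda+\frac12\big)}.
\end{equation}
Let $c(\lambda)=\kappa(\lambda)\kappa(n-\lambda-1)$.

\begin{prop}\label{onevar}
For $p\in\cV$, one has on $\R^n$
\[
D_\lambda(p)=c(\lambda)\Big(p\,\Delta+\sum_{j=1}^n(\partial_jp)\,L_j
+\alpha(\alpha+n)\,\frac{\Delta p}{2n}\Big).
\]
\end{prop}

\begin{proof}
We may take $\lambda$ generic. Let $\mathcal S_0$ be the space of functions $f$
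with $\widehat f\in C_c^\infty(\R^n\setminus\{0\},\mathbb S)$. A differential
operator which annihilates $\mathcal S_0$ is zero, since by Fourier inversion
its full symbol vanishes for $\xi\neq0$. Both sides are differential operators,
so it suffices to compare them on $\mathcal S_0$.

This space is stable under multiplication by polynomials, and under the Fourier
multiplier $T_b$ by any smooth $b\colon\R^n\setminus\{0\}\to\End(\mathbb S)$.
Since $[T_b,x_j]=-iT_{\partial_jb}$ and
$\partial_j\partial_kp=\delta_{jk}\frac{\Delta p}{2n}$,
\[
T_b\circ p=p\,T_b-i\sum_{j=1}^n(\partial_jp)\,T_{\partial_jb}
-\frac{\Delta p}{2n}\,T_{\Delta b}.
\]
By~\eqref{D} and~\eqref{four},
$D_\lambda(p)=c(\lambda)\,T_{b_+}\circ p\circ T_{b_-}$ on $\mathcal S_0$, where
$b_\pm(\xi)=|\xi|^{\pm\alpha}\rho(\xi)$. Finally, $\rho(\xi)^2=-|\xi|^2$ gives
\[
b_+b_-=-|\xi|^2,\qquad
-i(\partial_jb_+)b_-=i\alpha\xi_j-i\rho(e_j)\rho(\xi),\qquad
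-(\Delta b_+)b_-=\alpha(\alpha+n).
\]
The first two expressions are the symbols of $\Delta$ and of $L_j$.
\end{proof}

\begin{theor}\label{explicit}
On $\R^n\times\R^n$, one has
$E_{\lambda,\mu}=c(\lambda)c(\mu)\widetilde E_{\lambda,\mu}$, where
\begin{align}
\widetilde E_{\lambda,\mu}={}&|x-y|^2\,\Delta_x\otimes\Delta_y
+2\sum_{j=1}^n(x_j-y_j)\big(L_j\otimes\Delta_y-\Delta_x\otimes L'_j\big)\nonumber\\
&-2\sum_{j=1}^nL_j\otimes L'_j
+\beta(\beta+n)\,\Delta_x\otimes\mathrm{id}
+\alpha(\alpha+n)\,\mathrm{id}\otimes\Delta_y .\label{E}
\end{align}
For every $(\lambda,\mu)\in\C^2$, $\widetilde E_{\lambda,\mu}$ extends to a
differential operator on $S^n\times S^n$ which intertwines
$\pi_\lambda\otimes\pi'_\mu$ with $\pi_{\lambda+1}\otimes\pi'_{\mu+1}$.
\end{theor}

\begin{proof}
For $p=1$, $x_j$, $|x|^2$, Proposition~\ref{onevar} shows that
$c(\lambda)^{-1}D_\lambda(p)$ equals respectively
\[
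\Delta,\qquad x_j\Delta+L_j,\qquad |x|^2\Delta+2\sum_{j=1}^nx_jL_j+\alpha(\alpha+n).
\]
Substituting in~\eqref{split} yields~\eqref{E}.

The trivializations $F\mapsto F(h\bar n_x,h\bar n_y)$, $h\in G$, cover
$S^n\times S^n$, because $h\infty$ can be chosen distinct from any two given
points. A differential operator is intertwining exactly when it has the same
expression in all of them. By Theorem~\ref{main}, the copies of~\eqref{E} in two
such trivializations agree on the overlap for generic $(\lambda,\mu)$. The
coefficients of~\eqref{E} and the transition functions are entire in
$(\lambda,\mu)$. Hence the copies agree for all $(\lambda,\mu)$, and they define
the required operator.
\end{proof}

After expansion of $L_j$ and $L'_j$, \eqref{E} is the operator
$F_{-2\lambda-2,-2\mu-2}$ of~\cite[Section~4.4]{ck}. Where that operator is
rewritten in~\cite[Section~4.5]{ck}, $\rho'(x-y)$ should be read as
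$\rho'(y-x)$.

\section{The symmetry breaking differential operators}

For completeness, we indicate how the SBDO are deduced,
following~\cite[Section~5]{ck}.

\subsection{Construction of the SBDO}

For $0\leq k\leq n$, let $\tau_k^*$ be the representation of $M$ on complex
alternating $k$-forms. The formula
\[
\Psi^{(k)}(s\otimes s')(e_{i_1}\wedge\dots\wedge e_{i_k})
=\big(\rho(e_{i_1}\cdots e_{i_k})s,s'\big),\qquad i_1<\dots<i_k,
\]
defines a map intertwining $\rho\otimes\rho'$ with $\tau_k^*$, because the
embedding of $\Lambda^k\R^n$ in the Clifford algebra is $M$-equivariant. For
$m\in\mathbb N$ and $F\in\cH_\lambda\otimes\cH'_\mu$, put
\[
B^{(m)}_{k;\lambda,\mu}F(g)=\Psi^{(k)}\Big(\big(\widetilde E_{\lambda+m-1,\mu+m-1}
\circ\dots\circ\widetilde E_{\lambda,\mu}F\big)(g,g)\Big).
\]

\begin{prop}
For all $\lambda,\mu\in\C$, $B^{(m)}_{k;\lambda,\mu}$ is an intertwining
bi-differential operator from $\cH_\lambda\otimes\cH'_\mu$ to
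$\cH_{\tau_k^*,\lambda+\mu+2m}$. On $\R^n$, it has constant coefficients and is
homogeneous of order $2m$.
\end{prop}

\begin{proof}
Restriction to the diagonal commutes with $G$ and adds the two parameters, so
the first assertion follows from Theorem~\ref{explicit}. By~\eqref{fin}, the
second expresses the covariance under $\overline N$ and $A$.
\end{proof}

\subsection{An example and the Rankin--Cohen bracket}

Take $k=0$ and $m=1$. The first line of~\eqref{E} vanishes on the diagonal.
Using $(\rho(e_j)s,s')=-(s,\rho'(e_j)s')$ in the second line, one obtains
\begin{align*}
B^{(1)}_{0;\lambda,\mu}(\varphi\otimes\psi)={}&\beta(\beta+n)(\Delta\varphi,\psi)
+\alpha(\alpha+n)(\varphi,\Delta\psi)\\
&-2\alpha\beta\sum_{j=1}^n(\partial_j\varphi,\partial_j\psi)
-2(\alpha+\beta+n)\big(\slashed D\varphi,\slashed D'\psi\big).
\end{align*}
For $n=1$, $\mathbb S=\C$ and $\rho(e_1)=i$, this is
\[
2\mu(2\mu+1)\,\partial_x^2-2(2\lambda+1)(2\mu+1)\,\partial_x\partial_y
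+2\lambda(2\lambda+1)\,\partial_y^2
\]
followed by restriction to $x=y$, that is, twice the second Rankin--Cohen
bracket for the weights $2\lambda$ and $2\mu$.

\end{document}
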